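\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\def\R{{\mathbb R}}
\def\X{{\mathcal X}}
\def\G{{\mathcal G}}
\def\bc{{\mathbf c}}
\def\ve{\varepsilon}
\def\meas{\operatorname{meas}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}\ }

\title{Global solutions of the two-dimensional Broadwell model\\
for generic large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for the plane version of
Broadwell's discrete Boltzmann equation \cite{Br}. Particles move with one
of the four velocities
$$
\bc_1=(1,1),\qquad \bc_2=(1,-1),\qquad \bc_3=(-1,-1),\qquad \bc_4=(-1,1),
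$$
and a head-on collision turns one pair of opposite velocities into the other
pair. With indices taken modulo $4$, the densities $u_i(t,z)\ge0$,
$z=(x,y)\in\R^2$, satisfy
\begin{equation}\label{B}
\partial_tu_i+\bc_i\cdot\nabla u_i=u_{i-1}u_{i+1}-u_iu_{i+2},
\qquad u_i(0,\cdot)=\bar u_i,\qquad i=1,\dots,4 .
\end{equation}

In one space dimension, discrete models of this kind have global solutions
for large data \cite{T,Be,B1}. In several dimensions the classical global
results require data close to the vacuum \cite{B2} or to an equilibrium
\cite{Ka}; see the survey \cite{PI}. The growth of the sup norm is
illustrated by the examples in \cite{I}. The construction of weak solutions
by DiPerna and Lions \cite{DL} does not apply, because averaging over
finitely many velocities gives no compactness. For boundary value problems
associated with (\ref{B}) we refer to \cite{CIS,AN} in the stationary case,
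and to \cite{SA} in the time dependent case.

The formation of singularities for (\ref{B}) was studied by Bressan and
Fonte \cite{BF}, \cite[Chapter~5]{F}. Using conservation of mass on moving
lines, they excluded self-similar blow-up, and showed that a solution which
blows up at time $T$ must satisfy
$$
\limsup_{t\to T-}\ \frac{T-t}{\ln|\ln(T-t)|}\,\|u(t)\|_{L^\infty}\ \ge\ \frac14 .
$$
They also described how a singularity might be produced by a delicate
sequence of collisions, and on this basis suggested that blow-up should be
non-generic.

Our aim is to prove this, with genericity measured in any $L^q$ norm,
$q<\infty$. Among all data with a prescribed bound and a prescribed square
as support, both arbitrarily large, those with a global bounded solution
form an open dense set. As a consequence, the Cauchy problem is globally
well posed for generic data of finite mass.

\subsection{The main results}

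For a bounded Borel datum, a \emph{solution} is a Borel function, bounded on
compact time intervals, which satisfies (\ref{B}) in integrated form along
every characteristic line $t\mapsto z+t\bc_i$. The contraction principle
gives a unique maximal solution, on an interval $[0,T^*[\,$. It is
nonnegative, and it is continuous or smooth if the datum is. If
$T^*<\infty$ then the solution is unbounded, and we say that it
\emph{blows up}.

The system is invariant under the scaling $u(t,z)\mapsto ru(rt,rz)$. Hence
every bounded datum with compact support can be brought into one of the sets
$$
\X_K\doteq\big\{\bar u\,;\ 0\le\bar u_i\le K,\quad \bar u_i=0
\hbox{ outside }\Omega\big\},\qquad \Omega\doteq[-1,1]^2,\quad K\ge1 .
$$
With the $L^1$ distance, $\X_K$ is a complete metric space. Every $L^q$
distance with $q<\infty$ induces the same topology on it. We shall see that
the occurrence of blow-up is not affected by changing the datum on a null
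set.

\begin{theorem}\label{t1}
For every $K\ge1$, the data whose solution is defined and uniformly bounded
on $[0,\infty[\,\times\R^2$ form an open dense subset of $\X_K$. Its
complement, closed and nowhere dense, is the set of data which blow up.
\end{theorem}

In particular, every element of $\X_K$ is a limit of $C^\infty$ data with
global $C^\infty$ solutions. The perturbation which removes the blow-up has
a simple form: it is enough to erase the upward moving particles from
finitely many thin horizontal strips. For $\chi:\R\to[0,1]$, write
$$
\bar u^\chi(x,y)\doteq\big(\chi(y)\bar u_1,\ \bar u_2,\ \bar u_3,\
\chi(y)\bar u_4\big)(x,y).
$$
Throughout the paper we use the constants
\begin{equation}\label{const}
M\doteq2K,\qquad \lambda\doteq\frac1{8M},\qquad \delta\doteq\lambda^2,
\qquad p\doteq1+\delta .
\end{equation}

\begin{theorem}\label{t2}
For every $\bar u\in\X_K$ and $0<\ve<1$ there exists $\chi:\R\to[0,1]$, with
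$\meas\{\chi\ne1\}\le\ve$, such that the solution with datum $\bar u^\chi$
is global and satisfies
$$
u_i(t,z)\le C\,\ve^{-1/\delta}\qquad\hbox{for all } i,\ t\ge0,\ z\in\R^2 .
$$
The constant $C$ depends only on $K$. One can take $\chi=1-{\bf 1}_E$, with
$E$ a finite union of intervals. Alternatively, one can take
$\chi\in C^\infty$.
\end{theorem}

The proof rests on an a priori estimate which holds for all data, whether or
not they blow up.

\begin{theorem}\label{t3}
For every $\bar u\in\X_K$ the maximal solution satisfies
\begin{equation}\label{Lp}
\sum_i\int_{\R^2}\ \sup_{0\le t<T^*}u_i^p(t,z+t\bc_i)\,dz\ \le\
4\lambda^{-3}\sum_i\int_{\R^2}\bar u_i^p\,dz .
\end{equation}
If $T^*<\infty$, then $u(t)$ converges in $L^p$ as $t\to T^*-$. If in
addition $\bar u$ is continuous, the set of points $z$ such that $u$ is
unbounded near $(T^*,z)$ projects onto a null set on each coordinate axis.
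\end{theorem}

The restrictions on the support and on the size of the data can each be
removed. By \emph{residual} we mean containing a dense $G_\delta$ set.

\begin{cor}\label{c1}
In the space of all data with $0\le\bar u_i\le K$ on $\R^2$, with the
topology of $L^1_{loc}$, a residual set of data has a unique global, locally
bounded solution.
\end{cor}

Let $L^1_+$ be the cone of nonnegative functions in $L^1(\R^2;\R^4)$, with
$\|u\|_{L^1}\doteq\sum_i\|u_i\|_{L^1}$. Following \cite{DL}, we call
$u\in C([0,\infty[\,;L^1_+)$ a \emph{renormalized solution} if
$u(0)=\bar u$, $\|u(t)\|_{L^1}\le\|\bar u\|_{L^1}$ for all $t$, and
\begin{equation}\label{ren}
(\partial_t+\bc_i\cdot\nabla)\ln(1+u_i)=
\frac{u_{i-1}u_{i+1}}{1+u_i}-\frac{u_iu_{i+2}}{1+u_i}
\end{equation}
in the sense of distributions, both fractions being integrable on every strip
$[0,T]\times\R^2$.

\begin{theorem}\label{t4}
There is a set $\G\subset L^1_+$ such that $\G\cap L^q$ is residual in
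$L^1_+\cap L^q$ for every $1\le q<\infty$, and such that the following holds
for each $\bar u\in\G$.
\begin{itemize}
\item[(i)] The problem (\ref{B}) has exactly one global renormalized
solution $u$. Its mass is constant.
\item[(ii)] If $u^n$ are renormalized solutions with $u^n(0)\to\bar u$ in
$L^1$, then $u^n(t)\to u(t)$ in $L^1$, uniformly on bounded time intervals.
\end{itemize}
\end{theorem}

These results do not assert that the exceptional sets are empty, and we do
not prove density in the sup norm.

Let us describe the argument. Particles of types $1$ and $4$ stay on the
planes $y-t=a$ of space-time, and collisions conserve their total mass on
each plane. We show that the solution is bounded if, on every one of these
planes, only a small amount of mass ever reaches a high density. By
(\ref{Lp}), this condition can fail only for a set of values $a$ of small
measure. One cannot simply empty these planes, because the solution then
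changes and other planes may become bad. We therefore determine $\chi$ by a
fixed point argument, so that each plane is depleted just enough to satisfy
the condition \emph{for the new solution}. On every depleted plane the
condition then holds with equality, and (\ref{Lp}) shows that there are few
such planes. Compactness comes from the fact that the other two types of
particles cross the planes transversally, and feel only averages of $\chi$.

Section~\ref{s2} collects the conservation laws. The estimate (\ref{Lp}) is
proved in Section~\ref{s3}, and the stability of bounded solutions in
Section~\ref{s4}. Section~\ref{s5} contains the fixed point argument. The
proofs of Theorems \ref{t1}--\ref{t3} are completed in Section~\ref{s6}, and
Theorem~\ref{t4} is proved in Section~\ref{s7}.

\section{Conservation laws on moving lines}\label{s2}

Set $D_i\doteq\partial_t+\bc_i\cdot\nabla$ and
$$
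q_i(u)\doteq u_{i-1}u_{i+1}-u_iu_{i+2},\qquad\hbox{so that}\quad
q_1=q_3=-q_2=-q_4 .
$$
For a function $u$ defined for $t\in[0,T]$ we write
$$
u_i^*(z)\doteq\sup_{0\le t\le T}u_i(t,z+t\bc_i).
$$
A rotation by a right angle permutes the velocities cyclically, and
preserves both (\ref{B}) and $\X_K$. Since $q_i(u)\le\max_ju_j^2$, a datum
bounded by $k$ has a solution for $t<1/k$, with
\begin{equation}\label{local}
u_i(t,z)\le\frac k{1-kt}.
\end{equation}

The next two lemmas express the conservation laws used in \cite{BF}.

\begin{lemma}\label{l21}
Let $f,g,q$ be bounded Borel functions with $D_1f=q$ and $D_4g=-q$ along
every characteristic. For $z=(x,y)$, $0\le t_0<t$ and $h=t-t_0$, one has
\begin{equation}\label{tri}
2\int_{t_0}^t\Big[g\big(s,z-(t-s)\bc_1\big)+f\big(s,z-(t-s)\bc_4\big)\Big]ds
=\int_{x-h}^{x+h}(f+g)(t_0,\xi,y-h)\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
On the plane parametrized by $(s,\xi)\mapsto(s,\xi,y-t+s)$, the equations
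read $f_s+f_\xi=q$ and $g_s-g_\xi=-q$. Integrate each of them, along its own
characteristics, over the triangle $t_0\le s\le t$, $|\xi-x|\le t-s$. In the
sum the integrals of $q$ cancel.
\end{proof}

\begin{lemma}\label{l22}
Let $u\ge0$ be a bounded solution on $[0,T]$ of $D_iu_i=\vartheta\,q_i(u)$,
with datum in $\X_K$, where $\vartheta=\vartheta(t,z)$ is a Borel function
with values in $[0,1]$. Then, for all $i$ and $z$,
\begin{equation}\label{line}
\int_0^Tu_{i-1}(s,z+s\bc_i)\,ds\le M,\qquad
\int_0^Tu_{i+1}(s,z+s\bc_i)\,ds\le M .
\end{equation}
Moreover, $u_i(t,\cdot)$ vanishes outside $\Omega+t\bc_i$.
\end{lemma}

\begin{proof}
Apply (\ref{tri}) with $f=u_1$, $g=u_4$ and $t_0=0$. The right hand side is
at most $4K=2M$. Together with the rotated statements, this gives
(\ref{line}).

If $|y-t|>1$, the right hand side of (\ref{tri}) is zero. Thus $u_4$ has
zero integral along the backward $1$-characteristic through $(t,z)$. Since
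$D_1u_1\le u_2u_4$, we get $u_1(t,z)=0$. In the same way $u_4(t,z)=0$. The
claim about the supports follows by rotation.
\end{proof}

For $t>1$ the four squares $\Omega+t\bc_i$ are disjoint. Therefore \emph{a
solution of (\ref{B}) on $[0,1]$ with datum in $\X_K$ extends to all
$t\ge0$ by free transport, with the same bound.}

\section{A priori bounds}\label{s3}

The functional $\sum_i\int u_i^p$ is a perturbation of the entropy, and it
is not monotone. We show that its production involves only products of
\emph{adjacent} densities, which are controlled by (\ref{line}), with a
coefficient much smaller than that of the dissipation. Entropy dissipation
was combined with an interaction estimate in a related way by Cercignani
\cite{C}, in one space dimension. Below, $a^+\doteq\max\{a,0\}$.

\begin{lemma}\label{l31}
With the constants (\ref{const}), every $u\in[0,\infty[^4$ satisfies
\begin{equation}\label{point}
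\sum_iu_i^\delta\,q_i(u)+\lambda^3\sum_iu_i^\delta\,q_i(u)^+
\ \le\ \lambda^4\sum_iu_i^p\,(u_{i-1}+u_{i+1}).
\end{equation}
\end{lemma}

\begin{proof}
There is nothing to prove if $q_1=0$. By symmetry we can thus assume
$q_1>0$ and $u_1\ge u_3$. Define
$$
g\doteq\sqrt{u_2u_4}>0,\qquad X\doteq\frac{u_1}g,\qquad Y\doteq\frac{u_3}g,
\qquad \sigma\doteq1-XY\in\,]0,1].
$$
Then $q_1=g^2\sigma$, $u_2^\delta+u_4^\delta\ge2g^\delta$ and
$u_2+u_4\ge2g$. After division by $g^{2+\delta}$, it suffices to prove
\begin{equation}\label{red}
\sigma\beta\le2\lambda^4X^p,\qquad\hbox{where}\quad
\beta\doteq(1+\lambda\delta)(X^\delta+Y^\delta)-2 .
\end{equation}
We can assume $\beta>0$. Since $Y\le X$, this implies
$X^\delta>(1+\lambda\delta)^{-1}\ge e^{-\lambda\delta}$. Hence
$X>e^{-\lambda}>9/10$, because $\lambda\le1/16$.

By concavity, and by the power series of the hyperbolic cosine,
$$
Y^\delta=(1-\sigma)^\delta X^{-\delta}\le(1-\delta\sigma)X^{-\delta},
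\qquad X^\delta+X^{-\delta}-2\le\delta^2\,(X+X^{-1}-2).
$$
Therefore
$$
\sigma\beta\ \le\ \delta^2\,\frac{(X-1)^2}X
+\delta\big(2\lambda\sigma X^\delta-\sigma^2X^{-\delta}\big)
\ \le\ \lambda^4\left[\frac{(X-1)^2}X+X^{3\delta}\right].
$$
In the last step we maximized over $\sigma$ and used $\delta=\lambda^2$. If
$X\ge1$, each term in the square bracket is at most $X^p$. If $9/10<X<1$,
the bracket is less than $11/10$, while $2X^p\ge2X^2>11/10$. This proves
(\ref{red}).
\end{proof}

\begin{prop}\label{p32}
Let $u$ be a solution of (\ref{B}) on $[0,T]$ with datum in $\X_K$, and set
$$
A_0\doteq\sum_i\int\bar u_i^p\,dz,\qquad A\doteq\sum_i\int(u_i^*)^p\,dz,
\qquad G\doteq p\sum_i\int_0^T\!\!\int u_i^\delta\,q_i(u)^+\,dz\,dt .
$$
Then $A\le4\lambda^{-3}A_0$ and $G\le3\lambda^{-3}A_0$. In particular, with
$C_0\doteq64\lambda^{-3}K^p$,
\begin{equation}\label{tail}
\sum_i\int(u_i^*-k)^+\,dz\le C_0\,k^{-\delta}\qquad\hbox{for all }k>0 .
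\end{equation}
\end{prop}

\begin{proof}
All these quantities are finite, since $u$ is bounded and has compact
support. Along characteristics we have $D_iu_i^p=p\,u_i^\delta q_i(u)$.
Hence
\begin{equation}\label{AG}
A\le A_0+G,\qquad p\sum_i\int_0^T\!\!\int u_i^\delta\,q_i(u)\,dz\,dt\ge-A_0 .
\end{equation}
Integrating first along the $i$-characteristics and using (\ref{line}), we
also have
$$
\sum_i\int_0^T\!\!\int u_i^p\,(u_{i-1}+u_{i+1})\,dz\,dt\le2MA .
$$
Thus (\ref{point}) gives $-A_0+\lambda^3G\le2pM\lambda^4A$. Since
$2pM\lambda\le1/2$, it follows that
$$
G\le\lambda^{-3}A_0+\frac A2 .
$$
Together with (\ref{AG}), this yields
$A\le2(1+\lambda^{-3})A_0\le4\lambda^{-3}A_0$, and then the bound on $G$.
Finally, (\ref{tail}) follows from $(s-k)^+\le k^{-\delta}s^p$ and
$A_0\le16K^p$.
\end{proof}

\section{Stability of bounded solutions}\label{s4}

We now show that a perturbation which is bounded, and small in $L^1$, cannot
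destroy a bounded solution. The tool is a double iteration of the Duhamel
formula. This device goes back to Vidav \cite{V}, and was used for solutions
of the Boltzmann equation with large amplitude in \cite{DHWY}.

\begin{lemma}\label{l41}
Let $u$ be a solution on $[0,T]$ with datum in $\X_K$, and assume that
$u_i\le k'$ for all $i$. Then for every $k\ge K$ one has
\begin{equation}\label{double}
u_i(t,z)\ \le\ 2M^2k+\frac{(k')^2}4\sum_j\int_{\R^2}(u_j^*-k)^+ .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry take $i=1$, and consider a characteristic $z(s)=z_0+s\bc_1$. On
the backward $4$-characteristic through $(s,z(s))$ we use
$$
D_4u_4\le u_1u_3\le k\,u_1+k'(u_3-k)^+ .
$$
At time $r$ this characteristic is at the point $z(s)-(s-r)\bc_4$, which
lies on the $3$-characteristic starting from
$$
z_0+s(\bc_1-\bc_4)+r(\bc_4-\bc_3)=z_0+(2s,2r).
$$
By (\ref{line}),
$$
u_4(s,z(s))\le K+kM+k'\int_0^s(u_3^*-k)^+\big(z_0+(2s,2r)\big)\,dr .
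$$
Insert this in $D_1u_1\le u_2u_4$ and use (\ref{line}) again:
$$
u_1(t,z(t))\le K+(K+kM)M+\frac{(k')^2}4\int_{\R^2}(u_3^*-k)^+ .
$$
Since $K\le k$ and $1+M\le M^2$, we obtain (\ref{double}).
\end{proof}

\begin{prop}\label{p42}
For every $k\ge K$ there exists $\rho=\rho(K,k)>0$ with the following
property. Assume that $\bar v\in\X_K$ has a global solution bounded by $k$.
Then every $\bar u\in\X_K$ with $\|\bar u-\bar v\|_{L^1}\le\rho$ has a global
solution bounded by $4M^2k$.
\end{prop}

\begin{proof}
Set $k'\doteq4M^2k$ and $\rho\doteq e^{-4k'}/k'$. Suppose that $u$ exists
and is bounded by $k'$ on $[0,T]$, with $T\le1$. The function
$$
d(t)\doteq\sum_i\int\sup_{0\le s\le t}|u_i-v_i|(s,z+s\bc_i)\,dz
$$
satisfies $d(t)\le\rho+4k'\int_0^td(s)\,ds$, because
$|q_i(u)-q_i(v)|\le k'\sum_j|u_j-v_j|$. By Gronwall's lemma,
$$
\sum_j\int(u_j^*-k)^+\le d(T)\le\frac1{k'} .
$$
Lemma~\ref{l41} now improves the bound on $[0,T]$ to $u_i\le3k'/4$. By
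(\ref{local}), the solution exists and is bounded by $k'$ up to time
$T+1/(4k')$. Starting from $T=0$, we reach $T=1$ in finitely many steps.
\end{proof}

The case $\|\bar u-\bar v\|_{L^1}=0$ shows that blow-up does not depend on
the Borel representative chosen in $\X_K$.

\section{Construction of global solutions}\label{s5}

In this section we fix a Lipschitz continuous datum $\bar u\in\X_K$ and a
level $k\ge K$, and define
$$
L\doteq7M^3k .
$$
The functions $u_i^*$ always refer to the time interval $[0,1]$.

\subsection{An auxiliary system}

Given a Borel function $\chi:\R\to[0,1]$, we look for the solution with
datum $\bar u^\chi$ in the form
\begin{equation}\label{uw}
u_1=\chi(y-t)\,w_1,\qquad u_2=w_2,\qquad u_3=w_3,\qquad u_4=\chi(y-t)\,w_4 .
\end{equation}
Choose a Lipschitz function $\theta:[0,\infty[\,\to[0,1]$, equal to $1$ on
$[0,L]$ and to $0$ on $[L+1,\infty[\,$. Writing $|w|\doteq\max_i|w_i|$, set
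$$
F(w)\doteq\theta(|w|)\,\big(w_2^+w_4^+-w_1^+w_3^+\big),
$$
and consider the Cauchy problem
\begin{equation}\label{aux}
\left\{
\begin{array}{ll}
D_1w_1=F(w),\qquad & D_2w_2=-\chi(y-t)\,F(w),\\[3pt]
D_4w_4=-F(w),\qquad & D_3w_3=\chi(y-t)\,F(w),
\end{array}\right.\qquad w(0,\cdot)=\bar u .
\end{equation}
Since $F$ is bounded and Lipschitz continuous, there is a unique global
solution $w=w^\chi$. It is nonnegative, because $D_iw_i\ge0$ wherever
$w_i\le0$. For $t\le1$ it vanishes outside $[-2,2]^2$, by finite propagation
speed.

The factor $\chi(y-t)$ is constant along $1$- and $4$-characteristics, and
$q_1(u)=\chi(y-t)\,q_1(w)$. Hence the function (\ref{uw}) satisfies
\begin{equation}\label{trunc}
D_iu_i=\theta(|w|)\,q_i(u),\qquad u(0,\cdot)=\bar u^\chi .
\end{equation}
In particular, it solves (\ref{B}) as long as $|w|\le L$.

\begin{lemma}\label{l51}
The functions $w^\chi$ are Lipschitz continuous on $[0,1]\times\R^2$, with a
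constant independent of $\chi$. If $\chi_n\to\chi$ weakly$^*$ in $L^\infty$,
then $w^{\chi_n}\to w^\chi$ uniformly on $[0,1]\times\R^2$.
\end{lemma}

\begin{proof}
Here $C$ denotes constants which depend on $\bar u$ and $F$, but not on
$\chi$. We take $t,h\in[0,1]$.

\step1 The system (\ref{aux}) is invariant under the translations
$x\mapsto x+h$ and $(t,y)\mapsto(t+h,y+h)$. Since $\bar u$ is Lipschitz and
$F$ is bounded, both translated solutions have initial values within
distance $Ch$ from $\bar u$ in the sup norm. By Gronwall's lemma,
\begin{equation}\label{tang}
|w(t,x+h,y)-w(t,x,y)|+|w(t+h,x,y+h)-w(t,x,y)|\le Ch .
\end{equation}

\step2 For $i=2,3$, the points $(t,x,y+2h)$ and $(t+h,x\pm h,y+h)$, with the
appropriate sign, lie on the same $i$-characteristic. The values of $w_i$ at
these points differ by at most $Ch$. Together with (\ref{tang}), this gives
$$
|w_i(t,x,y+2h)-w_i(t,x,y)|\le Ch,\qquad i=2,3 .
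$$

\step3 The equations for $w_1$ and $w_4$ do not contain $\chi$. By Step 2,
the function
$$
d(t)\doteq\max_{i=1,4}\ \sup_{x,y}|w_i(t,x,y+h)-w_i(t,x,y)|
$$
satisfies $d(t)\le Ch+C\int_0^t(d(s)+h)\,ds$. Hence $d(t)\le Ch$. Thus $w$
is Lipschitz continuous in $x$ and $y$, and by (\ref{tang}) also in $t$.

\step4 By Ascoli's theorem, every subsequence of $w^{\chi_n}$ has a further
subsequence converging uniformly to some $w$. Along a $2$- or
$3$-characteristic starting at height $y_0$, the coefficient in (\ref{aux})
is $s\mapsto\chi_n(y_0-2s)$. This converges weakly$^*$ to $\chi(y_0-2s)$. We
can therefore pass to the limit in the integral equations, on every
characteristic. By uniqueness, $w=w^\chi$.
\end{proof}

\subsection{A fixed point argument}

\begin{prop}\label{p52}
There exists a finite union of intervals $E\subset[-1,1]$, with
$$
\meas(E)\le MC_0\,k^{-\delta},
$$
such that the datum $\bar u^{1-{\bf 1}_E}$ has a global solution bounded by
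$L$.
\end{prop}

\begin{proof}
\step{1} \emph{Choice of $\chi$.} For bounded, compactly supported Borel
functions $f,g$ on $\R$, define
$$
\Lambda(f,g)\doteq\int_\R\big[(|f|-k)^++(|g|-k)^+\big]dx,\qquad
N(f,g)\doteq\inf\Big\{\tau>0\,;\ \Lambda\Big(\frac f\tau,\frac g\tau\Big)
\le\frac1M\Big\}.
$$
Since $\Lambda$ is convex and even, $N$ is a seminorm. It satisfies
$N(f,g)\le k^{-1}\max\{\sup|f|,\sup|g|\}$, so it is Lipschitz continuous for
the sup norm. The function $\tau\mapsto\Lambda(f/\tau,g/\tau)$ is continuous
and nonincreasing on $]0,\infty[\,$. It is therefore at most $1/M$ for
$\tau\ge N(f,g)$, with equality at $\tau=N(f,g)$ whenever $N(f,g)>0$.

Let $\mathcal C$ be the closed convex set of continuous functions
$\chi:\R\to[0,1]$ such that $\chi(a)=1$ for $|a|\ge1$, with the sup norm.
For $\chi\in\mathcal C$ and $w=w^\chi$, define
$$
(\mathcal T\chi)(a)\doteq
\frac1{\max\big\{1,\ N\big(w_1^*(\cdot,a),\,w_4^*(\cdot,a)\big)\big\}} .
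$$
If $|a|\ge1$, then $\bar u(\cdot,a)=0$ by continuity. As in the proof of
Lemma~\ref{l22}, it follows from (\ref{tri}) that $w_1=w_4=0$ on the plane
$y-t=a$. Hence $(\mathcal T\chi)(a)=1$. By Lemma~\ref{l51}, $\mathcal T$ is
a continuous map of $\mathcal C$ into itself, and its image is uniformly
Lipschitz, hence relatively compact. Schauder's theorem provides
$\chi\in\mathcal C$ with $\mathcal T\chi=\chi$.

Let $w=w^\chi$, and let $u$ be given by (\ref{uw}). For $i=1,4$ we have
$u_i^*(x,a)=\chi(a)\,w_i^*(x,a)$. The fixed point equation therefore implies
\begin{align}
\Lambda\big(u_1^*(\cdot,a),u_4^*(\cdot,a)\big)&\le\frac1M
\qquad\hbox{for every }a,\label{le}\\
\Lambda\big(u_1^*(\cdot,a),u_4^*(\cdot,a)\big)&=\frac1M
\qquad\hbox{whenever }\chi(a)<1 .\label{eq}
\end{align}

\step{2} \emph{Pointwise estimates.} Consider the finite quantities
$$
U\doteq\sup_{[0,1]\times\R^2}\max\{u_1,u_4\},\qquad
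V\doteq\sup_{[0,1]\times\R^2}\max\{u_2,u_3\}.
$$
By (\ref{trunc}), Lemma~\ref{l22} applies to $u$. Along the
$1$-characteristic starting from $(x,a)$ we have
$$
D_1u_1\ \le\ u_2u_4\ \le\ k\,u_2+V\big(u_4^*(x+2t,a)-k\big)^+ .
$$
Similarly, along the $4$-characteristic starting from $(x,a)$,
$$
D_4u_4\ \le\ u_1u_3\ \le\ k\,u_3+V\big(u_1^*(x-2t,a)-k\big)^+ .
$$
For the other two components we use $D_2u_2\le Uu_3$ and $D_3u_3\le Uu_2$.
Integrating these four inequalities, by (\ref{line}) and (\ref{le}) we
obtain
$$
U\le K+kM+\frac V{2M},\qquad V\le K+MU .
$$
Since $K\le k$ and $M\ge2$, it follows that $U\le4Mk$ and $V\le5M^2k$.

It remains to bound $w_1$ and $w_4$. We have $D_1w_1\le Vw_4$ and
$D_4w_4\le Vw_1$. By Lemma~\ref{l21} with $f=w_1$, $g=w_4$, the integral of
$w_4$ along a $1$-characteristic is at most $M$, and so is the integral of
$w_1$ along a $4$-characteristic. Hence $w_1,w_4\le K+MV$, and
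\begin{equation}\label{wb}
|w|\le6M^3k<L\qquad\hbox{on }[0,1]\times\R^2 .
\end{equation}
The truncation is thus inactive, and $u$ solves (\ref{B}) on $[0,1]$, with
datum $\bar u^\chi\in\X_K$.

\step{3} \emph{Size of the modified set.} We can now apply
Proposition~\ref{p32} to $u$. By (\ref{eq}) and (\ref{tail}),
$$
\frac1M\,\meas\{\chi<1\}\ \le\
\int_\R\Lambda\big(u_1^*(\cdot,a),u_4^*(\cdot,a)\big)\,da\ \le\
C_0\,k^{-\delta}.
$$

\step{4} \emph{Reduction to strips.} Divide $[-1,1]$ into $n$ equal
intervals. In each of them, say $I$, choose a subinterval of length
$\int_I(1-\chi)$, and let $E_n$ be the union of these subintervals. Then
$$
\meas(E_n)=\int_\R(1-\chi)\le MC_0\,k^{-\delta},
$$
and $\chi_n\doteq1-{\bf 1}_{E_n}$ converges weakly$^*$ to $\chi$. By
Lemma~\ref{l51} and (\ref{wb}), for large $n$ we have $|w^{\chi_n}|\le L$ on
$[0,1]\times\R^2$. The corresponding function (\ref{uw}) solves (\ref{B}) on
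$[0,1]$ with datum $\bar u^{\chi_n}$, and is bounded by $L$. It extends to
all times by free transport.
\end{proof}

Neither the bound on $\meas(E)$ nor the constant $L$ depends on the Lipschitz
constant of $\bar u$.

\section{Proof of the main theorems}\label{s6}

\begin{proof}[Proof of Theorem \ref{t2}]
Set $k\doteq\max\{K,(2MC_0/\ve)^{1/\delta}\}$ and $L\doteq7M^3k$. Let
$\rho=\rho(K,L)$ be as in Proposition~\ref{p42}. Choose a Lipschitz function
$\bar v\in\X_K$ with $\|\bar u-\bar v\|_{L^1}\le\rho/2$.
Proposition~\ref{p52}, applied to $\bar v$, gives a finite union of intervals
$E$ with $\meas(E)\le\ve/2$, such that $\bar v^{1-{\bf 1}_E}$ has a global
solution bounded by $L$.

Let $\chi$ be either $1-{\bf 1}_E$, or a smooth function with values in
$[0,1]$ which agrees with $1-{\bf 1}_E$ outside a set of measure at most
$\min\{\ve/2,\rho/(8K)\}$. In both cases
$$
\meas\{\chi\ne1\}\le\ve,\qquad
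\big\|\bar u^\chi-\bar v^{1-{\bf 1}_E}\big\|_{L^1}\le\rho .
$$
By Proposition~\ref{p42}, the datum $\bar u^\chi$ has a global solution,
bounded by $4M^2L\le C\ve^{-1/\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Openness is Proposition~\ref{p42}. Density follows from Theorem~\ref{t2},
because $\bar u^\chi\in\X_K$ and $\|\bar u^\chi-\bar u\|_{L^1}\le4K\ve$. A
solution which does not blow up is bounded on $[0,1]$, hence for all times
by the remark after Lemma~\ref{l22}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $\mathcal U_n$ be the set of data $\bar u$ such that
${\bf 1}_{[-n,n]^2}\,\bar u$ has a global bounded solution $u^n$. By scaling,
Theorem~\ref{t1} for $\X_{nK}$ shows that $\mathcal U_n$ is open and dense.
The space of data is completely metrizable, so $\bigcap_n\mathcal U_n$ is
residual.

On each pyramid $\{t+\max\{|x|,|y|\}\le n\}$, a bounded solution is
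determined by its values on the base, by Gronwall's lemma. For
$\bar u\in\bigcap_n\mathcal U_n$, the restrictions of the $u^n$ to these
pyramids therefore fit together. They define the unique locally bounded
solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\step1 The estimate (\ref{Lp}) follows from Proposition~\ref{p32}, letting
$T\to T^*$. From now on $T^*<\infty$, and $u_i^*$ denotes the supremum over
$[0,T^*[\,$. By the bound on $G$, for a.e.~$z$ the nonnegative function
$t\mapsto u_i^p(t,z+t\bc_i)$ has finite positive variation. Hence it has a
limit as $t\to T^*-$. Since $u_i^*\in L^p$, dominated convergence and the
continuity of translations give the convergence of $u(t)$ in $L^p$.

\step2 Assume that $\bar u$ is continuous. For a.e.~$a$, the compactly
supported functions $u_1^*(\cdot,a)$ and $u_4^*(\cdot,a)$ are integrable.
Fix such a value $a$, set $y^*\doteq a+T^*$, and let $x^*\in\R$ be
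arbitrary. We claim that $u$ is bounded near $(T^*,x^*,y^*)$. This proves the
statement about the projection on the $y$-axis. The other one follows by
rotation.

By absolute continuity of the integral, for $r\in\,]0,T^*[$ small enough the
inequality
\begin{equation}\label{small}
\int_{x^*-2r}^{x^*+2r}(u_1+u_4)(T^*-r,\ \xi,\ a'+T^*-r)\,d\xi<\frac1M
\end{equation}
holds with $a'=a$. By continuity of $u(T^*-r,\cdot)$, it remains true for
$|a'-a|\le3h$, for some $h\in\,]0,r[\,$. Consider the region
$$
P\doteq\Big\{(t,x,y)\,;\ T^*-h\le t<T^*,\quad
\max\{|x-x^*|,|y-y^*|\}\le T^*+h-t\Big\}.
$$
Backward characteristics starting in $P$ remain in $P$ down to time $T^*-h$.
Every point of $P$ satisfies $|y-t-a|\le3h$. We can thus use (\ref{tri})
with $t_0=T^*-r$, together with (\ref{small}). It follows that the integral
of $u_4$ along any $1$-characteristic segment in $P$ is at most $1/(2M)$. The
same holds for $u_1$ along $4$-characteristic segments.

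For $T^*-h<T<T^*$, let $U$ and $V$ be the suprema of $\max\{u_1,u_4\}$ and of
$\max\{u_2,u_3\}$ on $P\cap\{t\le T\}$. Let $C$ be a bound for
$u(T^*-h,\cdot)$. The previous estimates and (\ref{line}) give
$$
U\le C+\frac V{2M},\qquad V\le C+MU .
$$
Hence $U$ and $V$ are bounded independently of $T$, proving the claim.
\end{proof}

\section{Existence and uniqueness for integrable data}\label{s7}

We first compare an arbitrary renormalized solution with a bounded one.
Estimates of this type for the Boltzmann equation are due to Lions \cite{L}.
Let $\G_0$ be the set of bounded, nonnegative, compactly supported data which
have a global bounded solution. These solutions conserve mass, and are
renormalized solutions. By Theorem~\ref{t1} and scaling, $\G_0$ is dense in
$L^1_+\cap L^q$ for every $q<\infty$.

\begin{lemma}\label{l71}
Let $v$ be the solution with datum $\bar v\in\G_0$, and assume $v_i\le k$ for
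all $i$. Then every renormalized solution $u$ satisfies
\begin{equation}\label{ws}
\|u(t)-v(t)\|_{L^1}\le e^{6kt}\,\|\bar u-\bar v\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{ren}), $\ln(1+u_i)$ is absolutely continuous along almost every
$i$-characteristic. The same is then true of $u_i$, and $D_iu_i=q_i(u)$.
Where $u_i<v_i$ we have
$$
u_iu_{i+2}-v_iv_{i+2}\le k\,|u_{i+2}-v_{i+2}| .
$$
Replacing $u_{i\pm1}$ by $\min\{u_{i\pm1},v_{i\pm1}\}$, we also see that
$$
v_{i-1}v_{i+1}-u_{i-1}u_{i+1}\le k\,|u_{i-1}-v_{i-1}|+k\,|u_{i+1}-v_{i+1}| .
$$
Therefore $D_i(v_i-u_i)^+\le k\sum_{j\ne i}|u_j-v_j|$. Now write
$$
\|u-v\|_{L^1}=\sum_i\int(u_i-v_i)\,dz+2\sum_i\int(v_i-u_i)^+\,dz .
$$
The first sum does not exceed its initial value. Hence
$$
\|u(t)-v(t)\|_{L^1}\le\|\bar u-\bar v\|_{L^1}
+6k\int_0^t\|u(s)-v(s)\|_{L^1}\,ds ,
$$
and (\ref{ws}) follows from Gronwall's lemma.
\end{proof}

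The passage from a dense set to a residual one follows the category method
used for differential equations in Banach spaces by Lasota and Yorke
\cite{LY}.

\begin{proof}[Proof of Theorem \ref{t4}]
\step1 For $\bar v\in\G_0$, let $k(\bar v)$ be the supremum of its solution.
For $n\ge1$ define
$$
B_n(\bar v)\doteq\Big\{\bar u\in L^1_+\,;\
\|\bar u-\bar v\|_{L^1}<\frac1n\,e^{-6nk(\bar v)}\Big\},\qquad
\G_1\doteq\bigcap_{n\ge1}\ \bigcup_{\bar v\in\G_0}B_n(\bar v).
$$
Then $\G_1$ is a $G_\delta$ set containing $\G_0$. By Lemma~\ref{l71}, two
renormalized solutions with data in the same ball $B_n(\bar v)$ remain within
$L^1$ distance $2/n$ for $t\in[0,n]$.

Let $\bar u\in\G_1$. It follows that every sequence of renormalized solutions
whose data converge to $\bar u$ is Cauchy in $C([0,T];L^1)$, for every $T$.
Such sequences exist, because $\G_0$ is dense. Their limit does not depend on
the sequence, and we call it $\Phi\bar u$. It has constant mass. The
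estimate (\ref{ws}) passes to the limit, so $\Phi$ is continuous from $\G_1$
into each space $C([0,T];L^1)$. Taking a constant sequence, we see that any
renormalized solution with datum $\bar u$ must coincide with $\Phi\bar u$.

\step2 It remains to select data for which $u=\Phi\bar u$ satisfies
(\ref{ren}). Write
$$
g_i(u)\doteq\frac{u_{i-1}u_{i+1}}{1+u_i},\qquad
\ell_i(u)\doteq\frac{u_iu_{i+2}}{1+u_i}.
$$
Since $0\le\ell_i(u)\le u_{i+2}$, the map $u\mapsto\ell_i(u)$ is continuous
on the nonnegative functions in $L^1([0,n]\times\R^2)$. For $\bar u\in\G_1$
and $u=\Phi\bar u$, define
$$
d_{i,n}(\bar u)\doteq\int\ln\big(1+u_i(n,z)\big)\,dz-\int\ln(1+\bar u_i)\,dz
+\int_0^n\!\!\int\ell_i(u)\,dz\,dt-\int_0^n\!\!\int g_i(u)\,dz\,dt .
$$
The first three integrals depend continuously on $\bar u$. The last one is
lower semicontinuous, by Fatou's lemma. Thus $d_{i,n}$ is upper
semicontinuous on $\G_1$. It vanishes on the dense subset $\G_0$, and is
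therefore nonnegative everywhere. Consequently
$$
\G\doteq\big\{\bar u\in\G_1\,;\ d_{i,n}(\bar u)=0\hbox{ for all }i,n\big\}
=\bigcap_{i,n,m}\Big\{\bar u\in\G_1\,;\ d_{i,n}(\bar u)<\frac1m\Big\}
$$
is a $G_\delta$ subset of $L^1_+$ containing $\G_0$. For each $q<\infty$, the
set $\G\cap L^q$ is then a dense $G_\delta$ in $L^1_+\cap L^q$.

\step3 Let $\bar u\in\G$ and $u=\Phi\bar u$. Choose solutions $v^m$ with data
in $\G_0$ converging to $\bar u$. Passing to a subsequence, we can assume
$v^m\to u$ a.e. Since $d_{i,n}(\bar u)=0$, the integrals of $g_i(v^m)$ over
$[0,n]\times\R^2$ converge to the integral of $g_i(u)$. These functions are
nonnegative, so Scheff\'e's lemma gives $g_i(v^m)\to g_i(u)$ in
$L^1([0,n]\times\R^2)$. We can now pass to the limit in every term of
(\ref{ren}). Hence $u$ is a renormalized solution. Uniqueness and (ii) were
proved in Step 1.
\end{proof}

\end{document}
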